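\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ThmIntro}{Theorem}
\renewcommand{\theThmIntro}{\Alph{ThmIntro}}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\modu}{\mathsf{mod}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Se}{\mathbb{S}}

\title{Tilting in blocks for invertible polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Orlov has conjectured that the maximally graded singularity category of an invertible polynomial in $n$ variables has a full strong exceptional collection consisting of at most $n+1$ blocks. This was known for $n\leq 3$. We prove it for all chain polynomials and their Thom--Sebastiani sums, in any number of variables, and show that $n+1$ cannot be lowered in general. The collections are built from tilting objects for the self-injective algebras $k[x]/(x^a)$.

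\medskip\noindent
For a loop polynomial with $n$ even we obtain $n+2$ blocks, and $n+1$ blocks if some exponent is $2$. Loops in an odd number of variables are not treated.
\end{abstract}

\maketitle

\section{Introduction}

We show in Theorem~\ref{thm:A} that a chain polynomial $w$ in $n$ variables admits a triangulated equivalence
\[
\D(w)\cong \D^b(\modu\Gamma)
\]
in which the quiver of $\Gamma$ has no path of length greater than $n$. Here $\D(w)$ is the maximally graded singularity category of $w$, the algebraic side of Berglund--H\"ubsch mirror symmetry. The algebra $\Gamma$ is the endomorphism algebra of an explicit tilting object. Its number of vertices grows with the exponents of $w$, but the bound on paths does not.

This is a case of a conjecture of Orlov, recorded by Kravets in \cite[sec.\ 1.1]{Kr}. A \emph{block} is a set of mutually orthogonal exceptional objects.

\medskip\noindent
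\textbf{Conjecture} (Orlov). \emph{If $w$ is an invertible polynomial in $n$ variables, then $\D(w)$ has a full strong exceptional collection consisting of at most $n+1$ blocks.}

\medskip
Kravets proved the conjecture for $n\leq3$ by mutating explicit collections \cite[thm.\ 2]{Kr}. For sums of Fermat monomials it follows from \cite{FU} by orienting quivers of type $A$ alternately. For longer chains, Aramaki and Takahashi \cite{AT} constructed full exceptional collections, and Hirano and Ouchi \cite{HO} constructed strong ones, whose number of blocks grows with the exponents. Favero, Kaplan, and Kelly \cite{FKK} found full exceptional collections for all invertible polynomials, and these are strong under a Gorenstein hypothesis.

Every invertible polynomial is a Thom--Sebastiani sum of chains and loops \cite{KS}. We therefore work with the following data.
\begin{itemize}
\item $k$ is an algebraically closed field of characteristic zero, and $S=k[x_1,\ldots,x_n]$.
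\item $w=\sum_{i=1}^n x_i^{a_i}x_{i+1}$ with all $a_i\geq2$. Either $x_{n+1}=1$ and $w$ is a \emph{chain}, or $x_{n+1}=x_1$, $n\geq 2$, and $w$ is a \emph{loop}.
\item $L$ is the abelian group on $\vec x_1,\ldots,\vec x_n,\vec c$ with relations $a_i\vec x_i+\vec x_{i+1}=\vec c$. Here $\vec x_{n+1}$ is $0$ for a chain and $\vec x_1$ for a loop.
\item $R=S/(w)$ is graded by $L$, and $\D(w)$ is the quotient of $\D^b(\modu^LR)$ by the perfect complexes.
\end{itemize}

\begin{ThmIntro}[=Theorem \ref{thm:chain}, Proposition \ref{prop:sharp}, Corollary \ref{cor:sums}]\label{thm:A}
Orlov's conjecture holds for every chain polynomial, and for every Thom--Sebastiani sum of chain polynomials. For a chain with $\sum 1/a_i<1/2$, no full strong exceptional collection has fewer than $n+1$ blocks.
\end{ThmIntro}

\begin{ThmIntro}[=Theorem \ref{thm:loop}]\label{thm:B}
If $w$ is a loop and $n$ is even, then $\D(w)$ has a full strong exceptional collection with at most $n+2$ blocks. If some $a_i$ equals $2$, then Orlov's conjecture holds for $w$.
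\end{ThmIntro}

\noindent
These results do not settle the whole conjecture. We miss it by one block for even loops with $n\geq4$ and all $a_i\geq 3$, and we prove nothing about odd loops with $n\geq5$.

Our starting point is suggested by work of Gratz, Holm, J{\o}rgensen, and Stevenson \cite{GHJS}. They take Yamaura's tilting object \cite{Ya} for a graded self-injective algebra, change its base, and compute the new morphisms by changing the base of a complete resolution. We use Yamaura's object for all the algebras $k[x_i]/(x_i^{a_i})$ at once, and compute morphisms from tensor products of matrix factorizations. Two adjustments are needed. We regrade the summands of Yamaura's object so that they form two blocks. We also add modules that are free in one variable, because $x_i^{a_i}$ is multiplied by $x_{i+1}$ in $w$.

Modules of this second kind appear in \cite{HS} and \cite{Kr}, and the pattern in which they occur is that of the semiorthogonal decomposition in \cite{HO}. The new ingredient is to make them sources for odd $i$ and targets for even $i$. This eliminates all unwanted extensions, and each variable then accounts for just one additional block.

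The objects are introduced in Section~\ref{sec:prelim}, the theorems are proved in Section~\ref{sec:main}, and Section~\ref{sec:ex} works out small cases.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graded singularity categories}\label{ssec:facts}

We write $\Hom$ for morphisms in $\D(w)$, and $\Hom^*(X,Y)=\bigoplus_d\Hom(X,Y[d])$. In an exceptional collection there are no morphisms from later objects to earlier ones. We use the following standard facts.
\begin{itemize}
\item[(F1)] The grading shift $(\vec c\,)$ is isomorphic to $[2]$, and $L/\ZZ\vec c$ is finite.
\item[(F2)] The modules $k(\vec l\,)$ for $\vec l\in L$ generate $\D(w)$ as a thick subcategory; see \cite{PV} or \cite{Kr}.
\item[(F3)] $\D(w)$ has the Serre functor $\Se=(-\sum\vec x_i)[n]$; see \cite{AT,HO}. If $(E_1,\ldots,E_m)$ is a full exceptional collection, then so is $(\Se E_m,E_1,\ldots,E_{m-1})$; see \cite{Bo}.
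\item[(F4)] If $w$ is a Thom--Sebastiani sum of $w'$ and $w''$, then external tensor products of generators of $\D(w')$ and $\D(w'')$ generate $\D(w)$, and their morphisms obey the K\"unneth formula; see \cite[cor.\ 2.40]{BFK}.
\end{itemize}
An exceptional collection that generates $\D(w)$ as a thick subcategory is full. If it is also strong, then its sum is a tilting object.

\subsection{Standing hypotheses and notation}

From now on $w$ is a chain, or a loop with $n$ even. We call the indices $1,\ldots,n$ \emph{sites}, and read them cyclically for a loop. When a site $i$ is understood we write $a=a_i$.

For $p<q\leq\infty$, the \emph{interval} $[p,q)$ is the cyclic graded $k[x]$-module that is one-dimensional in the degrees $p,\ldots,q-1$ and zero in all others. Put $k_p=[p,p+1)$ and $P_p=[p,\infty)$. A free resolution shows that the part of $\Ext^\varepsilon_{k[x]}([p,q),[p',q'))$ of internal degree $m$ has dimension at most one, and is non-zero precisely when
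\begin{equation}\label{eq:int}
\begin{aligned}
\varepsilon&=0 &&\text{and}& p'\leq p+m&<q'\leq q+m,\quad\text{or}\\
\varepsilon&=1 &&\text{and}& p+m<p'&\leq q+m<q'.
\end{aligned}
\end{equation}

A \emph{word} is a tuple $X=(X_1,\ldots,X_n)$ of intervals such that for each $i$ one of the following holds:
\begin{itemize}
\item $X_i$ has length at most $a_i$;
\item $X_i$ is infinite, the site $i+1$ exists, and $X_{i+1}$ is simple. We then say that the site $i+1$ is \emph{covered}.
\end{itemize}
Every monomial of $w$ annihilates $X_1\otimes_k\cdots\otimes_kX_n$. So this is an $L$-graded $R$-module, which we also denote by $X$.

The \emph{edges} at the site $i$ are the intervals $[p,q)$ with $0\leq p<q\leq a-1$ and
\[
p+q\in\{a-1,a\}\ \text{ if $i$ is odd},\qquad p+q\in\{a-2,a-1\}\ \text{ if $i$ is even}.
\]
An edge has \emph{level} $1$ if $p+q$ is the smaller of the two permitted values, and level $0$ otherwise. There is one edge of each length $1,\ldots,a-1$, and the edges are nested. Up to grading shifts they are the summands of Yamaura's tilting object for $k[x]/(x^a)$.

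The \emph{endpoints} of $[p,q)$ are $p$ and $q$. Each $u\in\{0,\ldots,a-1\}$ is an endpoint of some edge. It is either always the left endpoint or always the right one, and we put $h(u)=0$ or $h(u)=1$ accordingly. Thus $h(0)=0$ and $h(a-1)=1$.

Let $e=[0,a-1)$ be the longest edge. At an odd site it has level $1$ and is the only edge with endpoint $0$. At an even site it has level $0$ and is the only edge with endpoint $a-1$.

The \emph{states} at a site are its edges and the symbols $P,V_0,\ldots,V_{a-1}$. These symbols stand for the following suspended intervals, and have the following levels.
\[
\begin{array}{c|cc|cc}
 & P & \text{level} & V_u & \text{level}\\ \hline
i \text{ odd} & P_0 & 0 & k_u[h(u)] & 1\\
i \text{ even} & P_{a-1}[1] & 1 & k_{u-1}[h(u)-1] & 0
\end{array}
\]
A \emph{tiling} is a choice of a state at each site in which every $P$ is immediately followed by some $V_u$, and every $V_u$ is immediately preceded by $P$. It defines a word. Suspending this word by the sum of the indicated suspensions gives an object of $\D(w)$. The level $\lev X\in\{0,\ldots,n\}$ of a tiling $X$ is the sum of the levels of its states.

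\subsection{Change of base}

Let $X$ and $Y$ be words. Put $H_i=\Ext^*_{k[x_i]}(X_i,Y_i)$, with one exception: if $X_i$ and $Y_i$ are both infinite, put
\[
H_i=\Hom_{k[x_i]}(X_i,Y_i)/(x_i^{a_i}),\qquad H_{i+1}=\Hom_{k[x_{i+1}]}(X_{i+1},Y_{i+1}).
\]
Write $H_i^{\varepsilon,m}$ for the part of cohomological degree $\varepsilon$ and internal degree $m$.

For $t\in\ZZ^n$ set
\begin{equation}\label{eq:m}
m_i=a_it_i+t_{i-1},
\end{equation}
where $t_0=0$ for a chain and $t_0=t_n$ for a loop. A \emph{contribution} from $X$ to $Y$ is a pair $(t,\varepsilon)$ such that $H_i^{\varepsilon_i,m_i}\neq0$ for all $i$. Its \emph{degree} is $\sum(\varepsilon_i+2t_i)$. For suspended words $X[s]$ and $Y[s']$ we add $s-s'$ to the degree. By \eqref{eq:int}, the vector $t$ determines $\varepsilon$.

\begin{lem}\label{lem:bc}
\begin{enumerate}
\item The dimension of $\Hom(X,Y[d])$ is at most the number of contributions of degree $d$. Equality holds if there is only one contribution altogether.
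\item Suppose that there is only one contribution, that it has $t=0$, and that $X_i$ and $Y_i$ are never both infinite. Then a morphism $X\to Y[d]$ in $\D^b(\modu^LR)$ with non-zero restriction to $S$ is non-zero in $\D(w)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $j$ run through the sites at which $X_j$ has finite length $\ell_j$, and put $f_j=x_j^{\ell_j}$. Up to a grading shift, $X$ is the quotient of $S$ by the $f_j$. We have $w=\sum f_jg_j$, where $g_j=x_j^{a_j-\ell_j}x_{j+1}$, with $x_{j-1}^{a_{j-1}}$ added if $j$ is covered.

The pair $(f_j,g_j)$ is the periodic resolution of $X_j$ over $k[x_j]/(x_j^{a_j})$, with its base changed to $S$ and its second map adjusted to $w$. The tensor product of these pairs gives a complete resolution of $X$ over $R$ \cite[sec.\ 7]{Ei}. By \cite{Bu}, the space $\Hom^*(X,Y)$ is therefore the cohomology of the part of $L$-degree zero of
\[
C=Y\otimes\textstyle\bigwedge(\theta_j)[z^{\pm1}],\qquad \partial=\sum f_j\theta_j+z\sum g_j\,\partial/\partial\theta_j .
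\]
Here $\theta_j$ has cohomological degree $1$, while $z$ has cohomological degree $2$ and $L$-degree $-\vec c$.

If $X_i$ and $Y_i$ are both infinite, then $f_{i+1}$ acts on $Y$ as zero and $g_{i+1}$ acts as the injective map $x_i^{a_i}$. Factoring out $\theta_{i+1}$ and $x_i^{a_i}$ is then a quasi-isomorphism. Do this for all such $i$, and filter the result by powers of $z$. The filtration is finite in each cohomological degree, and the first page of its spectral sequence is $(\bigotimes H_i)[z^{\pm1}]$.

We have $\sum m_i\vec x_i=N\vec c$ in $L$ if and only if \eqref{eq:m} holds for some $t$ with $\sum t_i=N$, and such a $t$ is unique. So the contributions index a basis of the first page in $L$-degree zero. This proves (1).

For (2), let $C_+\subseteq C$ be spanned by the non-negative powers of $z$. Then $C_+$ computes $\Ext_R(X,Y)$ and $C_+/zC_+$ computes $\Ext_S(X,Y)$. The maps $C_+\to C_+/zC_+$ and $C_+\to C$ induce restriction to $S$ and passage to $\D(w)$. In $L$-degree zero the first page is concentrated at $z^0$, so both maps are quasi-isomorphisms in that degree.
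\end{proof}

We also need three relations between words. Sites that are not mentioned are left unchanged.

\begin{lem}\label{lem:rel}
\begin{enumerate}
\item[(R1)] A short exact sequence of intervals at one site gives a triangle, provided that all three tuples are words.
\item[(R2)] Translating $X_i$ by $a_i$, and $X_{i+1}$ by $1$ if that site exists, changes $X$ only by a suspension.
\item[(R3)] Suppose that the site $i$ is not covered. A word with $([g,g+a_i),P_{g'})$ at the sites $i,i+1$ is isomorphic, up to suspension, to the word with $(P_g,k_{g'-1})$ there. A word with $[g,g+a_n)$ at the last site of a chain is zero in $\D(w)$.
\end{enumerate}
\end{lem}

\begin{proof}
(R1) is clear, and (R2) follows from (F1).

For (R3), let $N$ be the module obtained by placing $k[x_i,x_{i+1}]/(x_i^{a_i}x_{i+1})$, generated in degree $(g,g'-1)$, at the two sites. Multiplication by $x_{i+1}$ exhibits the first word as a submodule of $N$, with the second word as quotient. The module $N$ is the quotient of $S$ by a regular sequence containing $x_i^{a_i}x_{i+1}$. The other members of the sequence generate an ideal containing the other monomials of $w$. So we may replace $x_i^{a_i}x_{i+1}$ by $w$, and $N$ is perfect over $R$. The same argument applies to $x_n^{a_n}$ at the end of a chain.
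\end{proof}

\section{Tilings as exceptional objects}\label{sec:main}

\subsection{Morphisms}

In this subsection $X$ and $Y$ are tilings.

\begin{lem}\label{lem:range}
Suppose that $H_i^{\varepsilon,m}\neq0$.
\begin{enumerate}
\item[(a)] We have $-a\leq m\leq a-1$.
\item[(b)] If $m=-a$, then either $i$ is odd, $X_i=V_{a-1}$, and $Y_i$ is not of type $V$, or $i$ is even, $Y_i=V_0$, and $X_i$ is not of type $V$.
\item[(c)] If $m=a-1$, then $X_i=Y_i=P$, or $i$ is odd and $Y_i=V_{a-1}$, or $i$ is even and $X_i=V_0$.
\item[(d)] For $i$ odd, $X_i=P$ implies $m\geq0$, while $X_i\neq P=Y_i$ implies $m<0$. For $i$ even, $Y_i=P$ implies $m\geq0$, while $Y_i\neq P=X_i$ implies $m<0$.
\end{enumerate}
In particular, if a contribution has $m_i=-a_i$, then the site $i-1$ exists and $m_{i-1}<0$.
\end{lem}

\begin{proof}
If both states are $P$, then $0\leq m\leq a-1$. If both are of type $V$, then $\varepsilon=0$ and $|m|\leq a-1$.

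Otherwise let the intervals be $[p,q)$ and $[p',q')$. By \eqref{eq:int}, we have $p'-p\leq m<q'-p$ if $\varepsilon=0$, and $p'-q\leq m<p'-p$ if $\varepsilon=1$. The case $\varepsilon=0$ requires $q'<\infty$, and the case $\varepsilon=1$ requires $q<\infty$.

At an odd site the finite endpoints lie between $0$ and $a$, and $a$ occurs only as the right endpoint of $V_{a-1}$. At an even site they lie between $-1$ and $a-1$, and $-1$ occurs only as the left endpoint of $V_0$. Together with the definition of $P$, this gives (a)--(d).

For the last claim, (b) shows that exactly one of $X_{i-1}$ and $Y_{i-1}$ is $P$. It is $X_{i-1}$ if $i-1$ is even and $Y_{i-1}$ if $i-1$ is odd. Now apply (d).
\end{proof}

\begin{lem}\label{lem:zero}
There is a contribution with $t=0$ if and only if, at each site, either $X_i=Y_i$ or $(X_i,Y_i)$ is one of the following pairs:
\begin{enumerate}
\item an edge of level $0$ and an edge of level $1$ with a common endpoint;
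\item $(P,e)$ or $(P,V_0)$, with $i$ odd;
\item $(e,P)$ or $(V_{a-1},P)$, with $i$ even;
\item $(f,V_u)$ with $i$ odd, or $(V_u,f)$ with $i$ even, where $f$ is an edge with endpoint $u$.
\end{enumerate}
Such a contribution has degree $0$, and $X=Y$ or $\lev X<\lev Y$.
\end{lem}

\begin{proof}
All $m_i$ are zero. By Lemma~\ref{lem:range}(d), no odd site has $X_i\neq P=Y_i$, and no even site has $Y_i\neq P=X_i$. Hence $Y_i$ is of type $V$ at every odd site where $X_i$ is, and $X_i$ is of type $V$ at every even site where $Y_i$ is. We apply \eqref{eq:int} to the remaining pairs.

For two edges, $\varepsilon=1$ would require $p'+q'\geq p+q+2$, which is impossible. The case $\varepsilon=0$ gives equal edges or (1). Two states of type $V$ must be equal. The pairs containing exactly one $P$ are (2), with $\varepsilon=0$, and (3), with $\varepsilon=1$. The remaining pairs are those in (4), with $\varepsilon=h(u)$ for $i$ odd and $\varepsilon=1-h(u)$ for $i$ even. In every case the suspensions of the two states cancel $\varepsilon$, so the degree is $0$.

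The level increases in (1)--(3) and does not decrease in (4). A pair of type (4) is preceded by one of type (2) or (3). This proves the last assertion.
\end{proof}

\begin{prop}\label{prop:chaint}
If $w$ is a chain, then every contribution from $X$ to $Y$ has $t=0$.
\end{prop}

\begin{proof}
Otherwise let $i$ be minimal with $t_i\neq0$. Then $m_i=a_it_i$, so $m_i=-a_i$ by Lemma~\ref{lem:range}(a). The same lemma gives $i>1$ and $m_{i-1}<0$. But $m_{i-1}=0$ by \eqref{eq:m}.
\end{proof}

For a loop with $n=2r$ there are four special tilings.
\begin{itemize}
\item $A_-$ and $A_+$ have $P$ at all odd sites. At all even sites $A_-$ has $V_0$ and $A_+$ has $V_{a-1}$.
\item $B_-$ and $B_+$ have $P$ at all even sites. At all odd sites $B_-$ has $V_0$ and $B_+$ has $V_{a-1}$.
\end{itemize}
Thus $\lev A_\pm=0$ and $\lev B_\pm=n$. Let $\Sigma$ be the set of tilings that use only $e,P,V_0$ at odd sites and only $e,P,V_{a-1}$ at even sites. It contains $A_+$ and $B_-$, but neither $A_-$ nor $B_+$.

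\begin{prop}\label{prop:loopt}
Let $w$ be a loop with $n=2r$, and let $X\neq B_+$. There is a contribution from $X$ to $Y$ with $t\neq0$ if and only if $X\in\Sigma$ and $Y=A_-$. It is then the only contribution, and its degree is $r$.
\end{prop}

\begin{proof}
Put $M^+=\max t_i$ and $M^-=-\min t_i$. Lemma~\ref{lem:range}(a), applied at sites $i$ and $j$ where these values are attained, gives
\[
M^-\geq a_i(M^+-1)+1,\qquad M^+\geq a_j(M^--1).
\]
If $M^+\geq2$, these imply $M^+\geq 4M^+-4$, which is absurd. So $M^+\leq1$, and then $M^-\leq1$.

By Lemma~\ref{lem:range}(a), $t_i=1$ forces $t_{i-1}=-1$, and $t_i=-1$ forces $t_{i-1}\in\{0,1\}$. If $t_i=-1$ and $t_{i-1}=0$, then $m_i=-a_i$, so $t_{i-2}=m_{i-1}<0$. Hence $t_i=-1$ always implies $t_{i-2}=-1$. A non-zero $t$ is therefore $-1$ on the sites of one parity and lies in $\{0,1\}$ on the others. We have $m_i<0$ whenever $t_i=-1$.

Suppose that $t_i=-1$ for all odd $i$, and fix such an $i$. If $t_{i-1}=0$, then $X_i=V_{a-1}$ by (b). If $t_{i-1}=1$, then $m_{i-1}=a_{i-1}-1$. Here $X_{i-1}=V_0$ is impossible, since it would give $X_{i-2}=P$ and $m_{i-2}\geq0$. So $X_{i-1}=Y_{i-1}=P$ by (c), and $m_i=1-a_i$ again forces $X_i=V_{a-1}$. Thus $X=B_+$, which is excluded.

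So $t_i=-1$ for all even $i$. Fix such an $i$.

If $t_{i-1}=0$, then $(m_{i-1},m_i)=(-1,-a_i)$ and $(Y_{i-1},Y_i)=(P,V_0)$ by (b). By \eqref{eq:int}, the two spaces $H_{i-1}$ and $H_i$ are non-zero in these degrees exactly when $X_{i-1}\in\{e,V_0\}$ and $X_i\in\{e,P\}$. Including suspensions, the two sites add $1$ and $2-2$ to the degree.

If $t_{i-1}=1$, then $(m_{i-1},m_i)=(a_{i-1}-1,1-a_i)$. Here $Y_{i-1}=V_{a-1}$ is impossible, since it would give $Y_{i-2}=P$ and $m_{i-2}\geq0$. So $X_{i-1}=Y_{i-1}=P$, and $(X_i,Y_i)=(V_{a-1},V_0)$. The two sites add $2$ and $1-2$ to the degree.

Hence $Y=A_-$, $X\in\Sigma$, and the degree is $r$. Conversely, each $X\in\Sigma$ admits exactly one such $t$, with $t_{i-1}=1$ precisely when $X_{i-1}=P$. There is no contribution with $t=0$, because $X\neq A_-$ and $\lev A_-=0$.
\end{proof}

\subsection{Generators}

In this subsection we ignore suspensions. A \emph{simple tiling} is a word obtained from a tiling by replacing each edge by some $k_p$ with $0\leq p\leq a-2$. The edges are nested, with one of each length. So by (R1), the tilings with given states $P$ and $V_u$ generate the same thick subcategory as the corresponding simple tilings.

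Call the entry $k_{a-1}$ at an odd site, or $k_{-1}$ at an even site, \emph{outer}. In a simple tiling, outer entries occur only at covered sites.

\begin{prop}\label{prop:gen}
The tilings generate $\D(w)$ as a thick subcategory.
\end{prop}

\begin{proof}
Let $\T$ be the thick subcategory that they generate. For a simple tiling $X$, let $X^{(i)}$ be obtained by translating $X_i$ by $+1$ if $i$ is odd, and by $-1$ if $i$ is even. We show that $X^{(i)}\in\T$ for all $i$, by induction on the number of outer entries of $X$.

The substitution $k_p\mapsto k_{a-2-p}$, $P_g\mapsto P_{a-1-g}$ exchanges the conventions for odd and even sites. It respects the relations in Lemma~\ref{lem:rel}; for (R3) one also uses (R2). So it suffices to give the argument for $i$ odd. Put $b=a_{i+1}$. Unless $X^{(i)}$ is itself a simple tiling, one of the following cases occurs.

\emph{Case 1: $X_i=k_{a-1}$.} Let $X'$ be $X$ with this entry replaced by $k_0$. By (R2), $X^{(i)}$ is $X'^{(i+1)}$, or $X'$ if $i$ is the last site of a chain. The simple tiling $X'$ has fewer outer entries than $X$.

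\emph{Case 2: $X_i=k_{a-2}$ and $i$ is not covered.} By (R1) it suffices to show that the word $Z$ with $[0,a)$ at the site $i$ lies in $\T$. At the last site of a chain, $Z$ is zero by (R3).

If $X_{i+1}=k_v$, then $0\leq v\leq b-2$. The word $Z$ is the cone of a map between the words with $(P_a,k_v)$ and $(P_0,k_v)$ at the sites $i,i+1$. By (R2) the first can be replaced by $(P_0,k_{v-1})$, and both are then simple tilings.

If $X_{i+1}=P_{b-1}$, then (R3) identifies $Z$ with the word having $(P_0,k_{b-2})$ at these sites. This is a simple tiling unless $X_{i+2}$ is outer. In that event it is $X'^{(i+2)}$ for a simple tiling $X'$ with fewer outer entries than $X$.

\emph{Case 3: $(X_i,X_{i+1})=(P_0,k_v)$.} By (R1) it suffices to treat the word with $(k_0,k_v)$ at these sites. For $v\geq0$ it is a simple tiling. For $v=-1$ it is $X'^{(i+1)}$, where $X'$ has $(k_0,k_0)$ there and hence has fewer outer entries than $X$.

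This completes the induction. So $\T$ is stable under one of the shifts $(\pm\vec x_i)$ for each $i$. By (F1) it is stable under all grading shifts. It contains $k=(k_0,\ldots,k_0)$, so $\T=\D(w)$ by (F2).
\end{proof}

\begin{lem}\label{lem:drop}
If $w$ is a loop, then the tilings other than $B_+$ already generate $\D(w)$.
\end{lem}

\begin{proof}
Let $\T'$ be the thick subcategory that they generate. It contains every simple tiling other than $B_+$. Consider the words $G$ that have $k_{-1}$ at every even site and one of $P_0,k_0,\ldots,k_{a-2}$ at every odd site. Let $G_0$ be the one with $k_{a-2}$ at every odd site.

We rewrite $G$ in terms of simple tilings. Suppose that an even site $i$ carries $k_{-1}$ and is not covered. By (R1), the word is an iterated cone of the words with $k_0,\ldots,k_{a-2}$ and $[-1,a-1)$ at that site, each occurring once. The last of these is treated according to the entry at the site $i+1$.
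\begin{itemize}
\item If that entry is $k_p$, then by (R1) and (R2) the word is a cone of the words with $(P_{a-1},k_p)$ and $(P_{a-1},k_{p+1})$ at the sites $i,i+1$.
\item If that entry is $P_0$, then by (R3) and (R2) the word is the one with $(P_{a-1},k_0)$ at these sites.
\end{itemize}
Each step removes an entry $k_{-1}$, so the process ends, and it ends with simple tilings. An odd site is changed at most once, and an outer entry can arise there only from $k_{a-2}$. Hence $B_+$ does not occur if $G\neq G_0$, and it occurs exactly once if $G=G_0$. So in the Verdier quotient $\D(w)/\T'$ we have $G=0$ for $G\neq G_0$, and $G_0\cong B_+$ up to suspension.

Now take the word with $P_{a-1}$ at the odd sites and $k_{-1}$ at the even sites. By (R1) it is an iterated cone of all the words $G$, each occurring once. It is therefore isomorphic to $B_+$ in the quotient, up to suspension. On the other hand, apply (R2) upwards at all even sites and downwards at all odd sites. This turns the word into $A_+$, which lies in $\T'$. Thus $B_+\in\T'$, and Proposition~\ref{prop:gen} applies.
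\end{proof}

\subsection{Tilting for chains}

\begin{thm}\label{thm:chain}
Let $w$ be a chain. The tilings, ordered by level, form a full strong exceptional collection in $\D(w)$, and the tilings of each level form a block. In particular there are at most $n+1$ blocks.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:chaint} and Lemmas~\ref{lem:bc} and~\ref{lem:zero}, the space $\Hom^*(X,Y)$ is either zero or one-dimensional in degree $0$. It is one-dimensional if $X=Y$. It vanishes if $X\neq Y$ and $\lev X\geq\lev Y$. Fullness is Proposition~\ref{prop:gen}.
\end{proof}

\begin{prop}\label{prop:sharp}
If $\sum1/a_i<1/2$, then every full strong exceptional collection in $\D(w)$ has at least $n+1$ blocks.
\end{prop}

\begin{proof}
Take such a collection with $N$ blocks, and let $\Gamma$ be its endomorphism algebra. Paths in the quiver of $\Gamma$ have length at most $N-1$, so $\Gamma$ has global dimension at most $N-1$. Hence the cohomology of $\Se^s\Gamma$ lies in degrees at least $-s(N-1)$, for all $s>0$.

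Write $\vec x_i=q_i\vec c$ in $L\otimes\mathbb{Q}$, so that $0<q_i\leq1/a_i$. By (F1) and (F3) there is an $s>0$ with $\Se^s\cong[s(n-2\sum q_i)]$. Therefore $N-1\geq n-2\sum q_i>n-1$.
\end{proof}

\subsection{Tilting for loops}

Let $w$ be a loop with $n=2r$, and let $\mathcal E$ be the set of tilings other than $A_-$ and $B_+$. By Proposition~\ref{prop:loopt} and Lemmas~\ref{lem:bc} and~\ref{lem:zero}, it is a strong exceptional collection whose levels are blocks. The space $\Hom^*(B_-,A_-)$ is one-dimensional in degree $r$. Complete a non-zero element $\eta$ to a triangle
\begin{equation}\label{eq:K}
B_-[-r]\xrightarrow{\ \eta\ }A_-\longrightarrow K\longrightarrow B_-[1-r].
\end{equation}

\begin{lem}\label{lem:K}
The sequence $(K,\mathcal E)$ is a full exceptional collection. For $X\in\mathcal E\setminus\{B_-\}$, the space $\Hom^*(K,X)$ is concentrated in degree $0$, and it vanishes if $\lev X=0$.
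\end{lem}

\begin{proof}
Let $X\in\mathcal E$. By Lemma~\ref{lem:zero} and Proposition~\ref{prop:loopt}, each of
\[
\Hom^*(A_+,X),\qquad \Hom^*(X,B_-),\qquad \Hom^*(X,A_-)
\]
is one-dimensional if $X\in\Sigma$, and zero otherwise.

We claim that the composite $A_+\to X\to B_-$ of non-zero maps is non-zero for $X\in\Sigma$. Consider two kinds of morphism in $\D^b(\modu^LR)$, each affecting two adjacent sites.
\begin{itemize}
\item For $i$ odd, $\alpha_i\colon(P,V_{a-1})\to(e,e)$ is the surjection $P_0\to e$ at the site $i$, tensored with the inclusion of the socle at the site $i+1$.
\item For $i$ even, $\beta_i\colon(e,e)\to(P,V_0)$ is the surjection $e\to k_0$ at the site $i+1$, followed by the connecting map of $0\to P_{a-1}\to P_0\to e\to0$ at the site $i$.
\end{itemize}
Starting from $A_+$, apply $\alpha_i$ for the odd $i$ with $X_i\neq P$, and then $\beta_i$ for the even $i$ with $X_i=P$. This leads to $X$. Applying the remaining $\alpha_i$, and then the remaining $\beta_i$, leads to $B_-$.

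Over $S$ the composite is, up to sign, a tensor product of the surjections $P_0\to k_0$ at the odd sites and the non-zero maps $k_{a-2}\to P_{a-1}[1]$ at the even sites. It is therefore non-zero over $S$. By Lemma~\ref{lem:bc}(2) it is non-zero in $\D(w)$, which proves the claim.

The functor $\Se$ translates every interval by $1$, up to suspension. So (R2) at the even sites shows that $\Se A_+$ is a suspension of $A_-$. Serre duality now identifies composition with $\eta$, as a map $\Hom^*(X,B_-)\to\Hom^*(X,A_-)$, with the map induced by the pairing
\[
\Hom^*(X,B_-)\otimes\Hom^*(A_+,X)\to\Hom^*(A_+,B_-)\cong k.
\]
By the claim it is bijective. Hence $\Hom^*(X,K)=0$ for all $X\in\mathcal E$.

We have $\Hom^*(A_-,B_-)=0$ and $\Hom^*(A_-,A_-)=k$, again by Lemma~\ref{lem:zero} and Proposition~\ref{prop:loopt}. So \eqref{eq:K} gives
\[
\Hom^*(K,K)\cong\Hom^*(A_-,K)\cong k.
\]
The collection is full by Lemma~\ref{lem:drop}, since $K$ and $B_-$ generate $A_-$.

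Finally, let $X\in\mathcal E\setminus\{B_-\}$. Then $\Hom^*(B_-,X)=0$ because $\lev B_-=n$. Thus $\Hom^*(K,X)\cong\Hom^*(A_-,X)$, and Lemma~\ref{lem:zero} gives the last assertion.
\end{proof}

The only morphism in the wrong degree goes from $K$ to $B_-$. We remove it by moving $B_-$ to the front of the collection. Let $U$ be the word with $P_0$ at the even sites and $k_0[h(1)-1]$ at the odd sites. By (R2) at the even sites, $U$ is a suspension of $\Se B_-$.

\begin{lem}\label{lem:U}
Let $Y$ be a tiling. Then $\Hom^*(U,Y)$ is concentrated in degree $0$. It vanishes unless, for every even $i$, either $(Y_i,Y_{i+1})=(P,V_1)$, or $Y_i$ and $Y_{i+1}$ are edges with endpoints $0$ and $1$ respectively.
\end{lem}

\begin{proof}
For a contribution from $U$ to $Y$, formula \eqref{eq:int} gives the following values.
\[
\begin{array}{c|ccc}
 & Y_i\text{ an edge} & Y_i=V_u & Y_i=P\\ \hline
i\text{ even} & 0\leq m_i\leq a-2 & m_i=u-1 & a-1\leq m_i\leq2a-2\\
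i\text{ odd} & -1\leq m_i\leq a-2 & m_i=u & m_i=-1
\end{array}
\]
In particular $-1\leq m_i\leq2a_i-2$ for all $i$.

Suppose that $\min t_i=-M\leq-2$, attained at the site $i$. Then $t_{i-1}\geq2M-1$, so
\[
m_{i-1}\geq a_{i-1}(2M-1)-M\geq3a_{i-1}-2,
\]
which is impossible. Thus all $t_i\geq-1$, and then all $t_i\leq1$.

Suppose that $t_i=-1$. Then $m_i=-1$ and $t_{i-1}=1$, so $m_{i-1}\geq a_{i-1}-1$. If $i-1$ is even, then $Y_{i-1}=P$, so $Y_i$ is of type $V$ and $m_i\geq0$, a contradiction. If $i-1$ is odd, then $Y_{i-1}=V_{a-1}$ and $t_{i-2}=-1$. This gives $m_{i-2}<0$, although $Y_{i-2}=P$, again a contradiction.

So all $t_i$ lie in $\{0,1\}$, and the table shows that $t_i=0$ for $i$ odd. For $i$ even we get $(m_i,m_{i+1})=(a_it_i,t_i)$. In particular no odd site carries $P$, so no even site is of type $V$.

If $t_i=0$, then $Y_i$ is an edge with endpoint $0$ and $Y_{i+1}$ is an edge with endpoint $1$. Here $\varepsilon_i=0$ and $\varepsilon_{i+1}=1-h(1)$, and the suspension of $U$ cancels the latter.

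If $t_i=1$, then $(Y_i,Y_{i+1})=(P,V_1)$ and $\varepsilon_i=\varepsilon_{i+1}=0$. The two sites add $2+(h(1)-1)-(1+h(1))=0$ to the degree.
\end{proof}

\begin{thm}\label{thm:loop}
Let $w$ be a loop with $n$ even. Then $(U,K,\mathcal E\setminus\{B_-\})$ is a full strong exceptional collection in $\D(w)$ with at most $n+2$ blocks. If some $a_i$ equals $2$, then $\D(w)$ has such a collection with at most $n+1$ blocks.
\end{thm}

\begin{proof}
Since $\lev B_-=n$, we may put $B_-$ last in $(K,\mathcal E)$. By Lemma~\ref{lem:K} and (F3), the stated sequence is then a full exceptional collection.

Lemma~\ref{lem:U} shows that $\Hom^*(U,A_-)$ and $\Hom^*(U,B_-)$ vanish, so $\Hom^*(U,K)=0$. The collection is therefore strong, by Lemmas~\ref{lem:K} and~\ref{lem:U}. Its blocks are $\{U\}$, the level $0$ together with $K$, and the levels $1,\ldots,n$.

If some $a_i=2$, rotate the variables so that $i$ is odd. By Lemma~\ref{lem:U}, a tiling $Y$ with $\Hom^*(U,Y)\neq0$ has $Y_i\in\{e,V_1\}$, and so $\lev Y\geq1$. Hence $U$ can be added to the block of level $0$.
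\end{proof}

\begin{cor}\label{cor:sums}
Orlov's conjecture holds for every Thom--Sebastiani sum of chains, loops in at most three variables, and loops in an even number of variables having an exponent equal to $2$.
\end{cor}

\begin{proof}
It holds for each summand, by Theorems~\ref{thm:chain} and~\ref{thm:loop} and by \cite[thm.\ 2]{Kr}. Number the blocks for a summand in $n_j$ variables from $0$ to $n_j$. By (F4), the external tensor products of the members form a full strong exceptional collection. Those for which the block numbers have a given sum form a block, and there are at most $1+\sum n_j$ possible sums.
\end{proof}

\section{Examples}\label{sec:ex}

We describe the endomorphism algebra $\Gamma$ of the collection in a few small cases.

\subsection{Chains}

\begin{ex}
For $w=x^N$ the tilings are the edges, and $\Gamma$ is the path algebra of the quiver of type $A_{N-1}$ with alternating orientation. Reflection functors take it to the algebra of triangular matrices. This is the algebra that \cite{IKM} and \cite{GHJS} attach to the derived category of $N$-complexes.
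\end{ex}

\begin{ex}
For $w=x^ay+y^b$ there are $(a-1)(b-1)$ pairs of edges, lying in the levels $0$, $1$, and $2$. There are also $b$ tilings $(P,V_u)$, all of level $0$. The tiling $(P,V_u)$ maps to $(e,f)$ for the one or two edges $f$ with endpoint $u$, and to no other member of the collection.
\end{ex}

\begin{ex}
For $w=x^2y+y^2z+z^2$ there are five tilings, and the quiver of $\Gamma$ has the arrows
\[
(P,V_u,e)\longrightarrow(e,e,e)\longrightarrow(e,P,V_v),\qquad u,v\in\{0,1\}.
\]
By Lemma~\ref{lem:zero}, there is no non-zero map $(P,V_0,e)\to(e,P,V_v)$. If we had used $P_0$ at the second site too, there would be an extension between $k_{-1}$ and $P_0$ at that site. It could be followed by a class with $m_3=-a_3$, giving a contribution with $t\neq0$. The alternation of the sites excludes such contributions.
\end{ex}

\subsection{Loops}

\begin{ex}
For $w=x^2y+y^2x$, the set $\mathcal E$ consists of $A_+$, $(e,e)$, and $B_-$. Up to shifts, $K$ is the module $S/(xy)$ that appears in \cite{HS} and \cite{Kr}. Theorem~\ref{thm:loop} gives three orthogonal objects $U$, $K$, and $A_+$, each mapping to $(e,e)$. So $\Gamma$ is a path algebra of type $D_4$.
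\end{ex}

\begin{rem}
The sites of an odd loop cannot be made to alternate, so our construction does not apply to it. For an even loop with all $a_i\geq3$, the object $U$ maps non-trivially to a tiling of level $0$, and our collection does need $n+2$ blocks. We do not know whether another collection does better when $n\geq4$.
\end{rem}

\begin{thebibliography}{GHJS}

\bibitem[AT]{AT} D.~Aramaki and A.~Takahashi, \emph{Maximally-graded matrix factorizations for an invertible polynomial of chain type}, Adv. Math. \textbf{373} (2020), 107320.

\bibitem[BFK]{BFK} M.~Ballard, D.~Favero, and L.~Katzarkov, \emph{A category of kernels for equivariant factorizations, II: further implications}, J. Math. Pures Appl. \textbf{102} (2014).

\bibitem[Bo]{Bo} A.~I. Bondal, \emph{Representation of associative algebras and coherent sheaves}, Math. USSR-Izv. \textbf{34} (1990), 23--42.

\bibitem[Bu]{Bu} R.-O. Buchweitz, \emph{Maximal Cohen--Macaulay modules and Tate cohomology}, Math. Surveys Monogr. \textbf{262}, Amer. Math. Soc., 2021.

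\bibitem[Ei]{Ei} D.~Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. \textbf{260} (1980), 35--64.

\bibitem[FKK]{FKK} D.~Favero, D.~Kaplan, and T.~L. Kelly, \emph{Exceptional collections for mirrors of invertible polynomials}, Math. Z. \textbf{304} (2023), 32.

\bibitem[FU]{FU} M.~Futaki and K.~Ueda, \emph{Homological mirror symmetry for Brieskorn--Pham singularities}, Selecta Math. \textbf{17} (2011).

\bibitem[GHJS]{GHJS} S.~Gratz, H.~Holm, P.~J{\o}rgensen, and G.~Stevenson, \emph{Tilting in $Q$-shaped derived categories}, arXiv preprint, 2024.

\bibitem[HS]{HS} M.~Habermann and J.~Smith, \emph{Homological Berglund--H\"ubsch mirror symmetry for curve singularities}, J. Symplectic Geom. \textbf{18} (2020).

\bibitem[HO]{HO} Y.~Hirano and G.~Ouchi, \emph{Derived factorization categories of non-Thom--Sebastiani-type sums of potentials}, arXiv:1809.09940.

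\bibitem[IKM]{IKM} O.~Iyama, K.~Kato, and J.-i. Miyachi, \emph{Derived categories of $N$-complexes}, J. Lond. Math. Soc. \textbf{96} (2017).

\bibitem[Kr]{Kr} O.~Kravets, \emph{Categories of singularities of invertible polynomials}, arXiv:1911.09859.

\bibitem[KS]{KS} M.~Kreuzer and H.~Skarke, \emph{On the classification of quasihomogeneous functions}, Comm. Math. Phys. \textbf{150} (1992), 137--147.

\bibitem[PV]{PV} A.~Polishchuk and A.~Vaintrob, \emph{Matrix factorizations and cohomological field theories}, J. Reine Angew. Math. \textbf{714} (2016), 1--122.

\bibitem[Ya]{Ya} K.~Yamaura, \emph{Realizing stable categories as derived categories}, Adv. Math. \textbf{248} (2013), 784--819.

\end{thebibliography}

\end{document}
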